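\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that the Stanley--Wilf limit of $12453$ is $9+4\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'ona proved that the Stanley--Wilf limit of $12453$ is $9+4\sqrt2$, starting
from his theorem that the limit of $1342$ is $8$. By measuring point sets
instead of counting permutations, we reduce this deduction to two inclusions
of sets. We also obtain the value $8$ from a direct decomposition of
$1342$-avoiding permutations, so the whole proof is self-contained.
\end{abstract}

\section{Introduction}

Let $S_n(q)$ be the number of permutations of length $n$ that avoid the
pattern $q$, and let $L(q)=\lim_n S_n(q)^{1/n}$. We give a new proof of the
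main theorem of \cite{B05}, which provided the first irrational value of $L$.

\begin{theorem}[B\'ona]\label{main}
$L(12453)=(1+\sqrt8)^2=9+4\sqrt2$.
\end{theorem}

The sum $\alpha\oplus\beta$ places $\beta$ after and above $\alpha$. The skew
sum $\alpha\ominus\beta$ places $\beta$ after and below $\alpha$. We call a
nonempty permutation \emph{indecomposable} if it is not a skew sum of two
nonempty permutations. For example, every permutation that starts with $1$ is
indecomposable. Each permutation is uniquely a skew sum of indecomposable
ones, its \emph{components}.

If $q$ is indecomposable and has length at least $2$, then a skew sum of
$q$-avoiders avoids $q$. Hence $S_{m+n}(q)\ge S_m(q)S_n(q)$, and $L(q)$ exists
in $[1,\infty]$ by Fekete's lemma \cite{Arr}. It is finite by \cite{MT}, but
we do not need this.

Since $12453=1\oplus1342$, Theorem~\ref{main} follows at once from the next
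two statements, which are also due to B\'ona \cite{B05,B97}. We prove both.

\begin{proposition}\label{step}
If $q$ is indecomposable and has length at least $2$, then
\[
\sqrt{L(1\oplus q)}\ \ge\ 1+\sqrt{L(q)},
\]
with equality if $q$ starts with $1$.
\end{proposition}

\begin{proposition}\label{base}
$L(1342)=8$.
\end{proposition}

\paragraph{Previous proofs.}
The hard half of Proposition~\ref{step} is the lower bound. B\'ona \cite{B05}
proves it with block-structured permutations, Narayana numbers, a shifting
argument and an optimization over the number of left-to-right minima.

The simplest proof of Theorem~\ref{main} that I know of is by Albert, Pantone
and Vatter \cite{APV}. They use a staircase of cells. Its growth rate is
obtained from a general theorem that expresses the growth rate of a grid class
as an eigenvalue \cite{AV}, together with the spectrum of a tridiagonal
Toeplitz matrix. Recently B\'ona \cite{B26}, on the way to a strict inequality
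for patterns not starting with $1$, counted the same staircase directly. He
prescribes cell sizes in the optimal ratio, counts the interleavings, and
applies Stirling's formula.

To reach Theorem~\ref{main}, all these arguments need Proposition~\ref{base}
as an outside input. Its first proof \cite{B97} uses a bijection with
$\beta(0,1)$-trees and Tutte's enumeration of bicubic maps. The more direct
proof of Bloom and Elizalde \cite{BE} passes through rook placements on
Ferrers boards and labeled Dyck paths.

\paragraph{What is new.}
The statements are known. The contribution consists of two simplifications.
\begin{enumerate}
\item In Section~\ref{s:step} we keep B\'ona's split into left-to-right minima
and remaining entries, and the staircase of \cite{APV}, but we eliminate the
enumeration. We use a weight that is exactly multiplicative over disjoint
cells, even when they share a row or a column. There are then no interleavings
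to count and no cell sizes to optimize, and neither Stirling's formula nor any
theorem on grid classes is needed. A reader who quotes
Proposition~\ref{base}, as the earlier proofs do, needs only this section.
\item In Section~\ref{s:base} we prove Proposition~\ref{base} by contracting
one interval of the permutation itself. No trees, maps, rook placements or
paths are needed.
\end{enumerate}
The weight is the usual Poissonization, without its normalizing factor. Its
use for permutations goes back to Hammersley \cite{Ham}, and the series $Z_q$
below appears for monotone $q$ in Gessel \cite{Ges}. The equation in
Section~\ref{s:base} is solved by the classical quadratic method of Tutte and
Brown \cite{Bro}.

\section{Proof of Proposition~\ref{step}}\label{s:step}

A finite set of points in the plane, read from left to right, determines a
permutation. (We ignore sets in which two points share a coordinate, since
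they have measure zero.) For a family $\mathcal A$ of finite point sets, let
$v_n(\mathcal A)$ be the $2n$-dimensional volume of the set of $n$-tuples of
points that form a member of $\mathcal A$. Define the \emph{weight}
\[
w(\mathcal A)=\sum_{n\ge0}\frac{v_n(\mathcal A)}{n!},
\]
where the empty set, if it belongs to $\mathcal A$, contributes $1$.

\paragraph{Product rule.}
\emph{The family of disjoint unions $X\cup Y$, with $X\in\mathcal A$ and
$Y\in\mathcal B$, has weight at most $w(\mathcal A)w(\mathcal B)$. Equality
holds if $\mathcal A$ and $\mathcal B$ live in disjoint regions of the plane.}

Indeed, choosing which entries of an $n$-tuple form $X$ bounds the $n$th
volume by $\sum_m\binom nm v_m(\mathcal A)v_{n-m}(\mathcal B)$. If the regions
are disjoint, no tuple is counted twice.

\paragraph{The weight of a square.}
Independent uniform points in an axis-parallel square determine a uniform
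permutation. So the $q$-avoiding subsets of a square of side $s$ have weight
\[
Z_q(s)=\sum_{n\ge0}S_n(q)\frac{s^{2n}}{n!^2}
      =\sum_{n\ge0}b_n\frac{s^{2n}}{(2n)!},
\qquad\text{where } b_n=\binom{2n}{n}S_n(q)>0.
\]
As $4^n/(2n+1)\le\binom{2n}n\le4^n$, we have $b_n^{1/2n}\to2\sqrt{L(q)}$.
Compare $Z_q(s)$ term by term with $\cosh(us)=\sum_n u^{2n}s^{2n}/(2n)!$. Up
to a positive constant factor, $Z_q(s)$ is at least $\cosh(us)$ if
$0<u<2\sqrt{L(q)}$, and at most $\cosh(us)$ if $u>2\sqrt{L(q)}$. Therefore
\begin{equation}\label{type}
\lim_{s\to\infty}\frac{\log Z_q(s)}{2s}=\sqrt{L(q)}.
\end{equation}
This applies also to the patterns $1\oplus q$ and $12$, and $L(12)=1$.

\paragraph{Upper bound.}
Suppose that $q$ starts with $1$, and let $X$ avoid $1\oplus q$. The points of
$X$ with no point of $X$ to their southwest avoid $12$. The other points avoid
$q$, because a point southwest of the first point of a copy of $q$ would
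complete a copy of $1\oplus q$. By the product rule,
\[
Z_{1\oplus q}(s)\ \le\ Z_{12}(s)\,Z_q(s).
\]
By \eqref{type}, $\sqrt{L(1\oplus q)}\le1+\sqrt{L(q)}$.

\paragraph{Lower bound.}
Cut a square of side $(t+1)s$ into cells of side $s$. Let $A_1,\dots,A_t$ be
the first $t$ cells of the descending diagonal, and let $B_i$ be the cell just
below $A_i$. For $t=3$ the picture is
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}
\hline
A_1& & &\phantom{A_4}\\ \hline
B_1&A_2& & \\ \hline
 &B_2&A_3& \\ \hline
 & &B_3& \\ \hline
\end{array}
\]
Put any $q$-avoiding set in each $A_i$ and any $12$-avoiding set in each
$B_i$. The union avoids $1\oplus q$. Indeed, a point in a $B$-cell has no
point to its southwest, so in a copy of $1\oplus q$ the part $q$ would lie in
the $A$-cells. Being indecomposable, it would lie in a single $A_i$, which is
impossible. The cells are disjoint, so by the product rule
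\[
Z_{1\oplus q}\bigl((t+1)s\bigr)\ \ge\ \bigl(Z_{12}(s)\,Z_q(s)\bigr)^t.
\]
By \eqref{type}, $(t+1)\sqrt{L(1\oplus q)}\ge t\,\bigl(1+\sqrt{L(q)}\bigr)$.
Divide by $t+1$ and let $t\to\infty$. \qed

\section{Proof of Proposition~\ref{base}}\label{s:base}

In this section an \emph{avoider} is a $1342$-avoiding permutation, possibly
empty. A \emph{marked avoider} is an avoider with a chosen decreasing prefix,
possibly empty and not necessarily maximal. The entries of this prefix are
\emph{marked}. The first unmarked entry, if there is one, is the \emph{pivot}.
A \emph{block} is an indecomposable marked avoider whose largest entry is its
pivot.

Let $G(x,y)$ count marked avoiders and let $J(x,y)$ count blocks, as formal
power series in which $x$ records unmarked entries and $y$ records marked
entries. Put
\[
F(x)=G(x,0)=\sum_{n\ge0}S_n(1342)\,x^n.
\]
We claim that
\begin{equation}\label{system}
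JF=xG,\qquad\qquad G=\frac1{1-y}+J\cdot\frac{G-F}{y}.
\end{equation}

\paragraph{The first identity.}
Both sides count the marked avoiders whose largest entry is the pivot.
Splitting off the first component writes such an object as the skew sum of an
arbitrary block and an arbitrary avoider without marks. This gives $JF$.
Deleting the pivot instead leaves an arbitrary marked avoider, since inserting
a new maximum right after a decreasing prefix cannot create $1342$. This gives
$xG$.

\paragraph{The second identity.}
The term $1/(1-y)$ counts the marked avoiders with no pivot. We show that
those with a pivot arise, each exactly once, from the following construction.
\begin{quote}
Take a marked avoider $\sigma$ with at least one mark. Replace its last marked
entry by a copy of a block $C$, occupying consecutive positions and
consecutive values, and keeping the marks of $C$.
\end{quote}

The entries to the left of $C$ are marked and lie above $C$, so the marks of
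the result form a decreasing prefix. The result also avoids $1342$. A copy of
$1342$ with at most one entry in $C$ would give a copy in $\sigma$. A copy
with at least two entries in $C$ cannot start to the left of $C$, where the
entries are too large, so its ``1'' and ``3'' lie in $C$. Then its ``2'' lies
in $C$ by value and its ``4'' lies in $C$ by position, whereas $C$ is an
avoider.

Conversely, let $\pi$ be a marked avoider with pivot $p$. Write $\pi=UWV$,
where $U$ consists of the marked entries larger than $p$, and $W$ is as long
as possible with all its entries at most $p$. Thus $W$ contains $p$, and $V$
is empty or begins with an entry $d>p$. Let $C$ be the first component of $W$.
It contains the maximum $p$ of $W$, and hence all the marked entries of $W$,
so it is a copy of a block.

\emph{The values of $C$ are consecutive.} Otherwise some $b\notin C$ satisfies
$\min C<b<p$. The entries of $U$ lie above $C$ and the remaining entries of
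$W$ lie below $C$, so $b$ is in $V$, after $d$. Since $C$ is indecomposable,
its entries above $b$ do not all precede its entries below $b$. So $C$ has an
entry $a<b$ that precedes an entry $c>b$ of $C$. Then $a\,c\,d\,b$ is a copy
of $1342$, a contradiction.

Contracting $C$ to one marked entry now gives a pair $(\sigma,C)$ that
produces $\pi$. This pair is unique. In any construction of $\pi$, the
inserted block directly follows $U$, has maximum $p$, and has consecutive
values. So it is an indecomposable prefix of $W$ lying above the rest of $W$,
that is, the first component of $W$. This proves \eqref{system}.

For example, with marks underlined,
$\pi=\underline{73}54162$ has $U=\underline7$, $W=\underline3541$ and $V=62$.
It comes from $\sigma=\underline{53}142$ and the block $\underline132$.

\paragraph{Solving the equations.}
Eliminating $G$ from \eqref{system} gives
\begin{equation}\label{quad}
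(1-y)\,J\,(x+y-J)=\frac{xy}{F}.
\end{equation}
The series $J$ is divisible by $x$, and $J(x,0)=x$. So the equation
$Y=2J(x,Y)-x$ determines, coefficient by coefficient, a power series
$Y=x+O(x^2)$. Put $K=J(x,Y)=(x+Y)/2$, which is nonzero.

Substitute $y=Y$ in \eqref{quad} and in its derivative with respect to $y$. In
the derivative, $\partial J/\partial y$ is multiplied by $x+y-2J$, which
vanishes at $y=Y$. We obtain
\[
(1-Y)K^2=\frac{xY}{F},\qquad\qquad (1-Y)K-K^2=\frac{x}{F}.
\]
Subtracting $Y$ times the second equation from the first gives $K=Y(1-Y)$.
Hence $x=2K-Y=Y-2Y^2$, that is, $Y=(1-r)/4$ with $r=\sqrt{1-8x}$. The first
equation now gives
\[
F=\frac{1-2Y}{(1-Y)^3}=\frac{32(1+r)}{(3+r)^3}
 =1+x+2x^2+6x^3+23x^4+103x^5+\cdots.
\]
This function is analytic for $|x|<1/8$, where $|r|<3$. From $dr/dx=-4/r$ we
get $F'=256/(3+r)^4$ and $F''=4096/\bigl(r(3+r)^5\bigr)$, and the latter is
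unbounded as $x\uparrow1/8$. So the radius of convergence is exactly $1/8$,
and $L(1342)=8$. \qed

\medskip
This completes the proof of Theorem~\ref{main}.

\section{The generalizations}

Nothing in this section is needed for Theorem~\ref{main}. It shows that the
more general results of \cite{B05} follow as well.

Proposition~\ref{step} already contains Theorems~5.4 and~5.5 of \cite{B05}.
Iterating it from $1342$ gives Theorem~5.2 of that paper:
\[
L\bigl(12\cdots(k-3)\,(k-1)\,k\,(k-2)\bigr)=(k-4+\sqrt8)^2
\qquad(k\ge4).
\]

Let $\iota_j=12\cdots j$ and $\delta_j=j\cdots21$. A pattern is \emph{layered}
if it is a sum of decreasing patterns, its layers. As in \cite{B05}, the bound
for layered patterns follows with the help of the theorem of Backelin, West
and Xin \cite{BWX}, which states that
$S_n(\delta_j\oplus v)=S_n(\iota_j\oplus v)$ for all $n$, $j$ and all patterns
$v$.

\begin{corollary}
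If $q$ is layered of length $k\ge2$, then $L(q)\ge(k-1)^2$.
\end{corollary}

\begin{proof}
The case $k=2$ is clear, so let $k\ge3$ and use induction. By \cite{BWX} we
may replace the first layer of $q$ by an increasing sequence. So assume that
$q=1\oplus v$ with $v$ layered. If $v$ has at least two layers, it is
indecomposable, and Proposition~\ref{step} gives $\sqrt{L(q)}\ge1+(k-2)$.
Otherwise $q=1\oplus\delta_{k-1}$. Rotation by a half turn and \cite{BWX} then
give $L(q)=L(\delta_{k-1}\oplus1)=L(\iota_k)$, and $\iota_k$ falls under the
previous case.
\end{proof}

Finally, Section~\ref{s:step} also proves the later formula
\cite[Theorem~4.2]{B07}, which is the form reproved in \cite{APV}: for
nonempty patterns $\alpha$ and $\beta$,
\[
\sqrt{L(\alpha\oplus1\oplus\beta)}
=\sqrt{L(\alpha\oplus1)}+\sqrt{L(1\oplus\beta)}.
\]
Only the two inclusions change. For the upper bound, take a set avoiding
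$\alpha\oplus1\oplus\beta$. Its points with no copy of $\alpha$ to their
southwest avoid $\alpha\oplus1$, and its other points avoid $1\oplus\beta$.
For the lower bound, fill each $B_i$ with a set avoiding $\alpha\oplus1$ and
each $A_i$ with a set avoiding $1\oplus\beta$. Every point southwest of a
point of $B_i$ lies in $B_i$, and every point northeast of a point of $A_i$
lies in $A_i$. So no point can be the middle summand of a copy of
$\alpha\oplus1\oplus\beta$.

\end{document}
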